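\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thIntro}{Theorem}

\newcommand{\sq}{\mathbin{\vcenter{\hbox{$\scriptscriptstyle\blacksquare$}}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title{\bf A short route to the derived representations\\ of quantum character varieties}
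\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-2em}

\begin{abstract}
Faitg proved that the moduli algebra $\cL_{g,n}^{\inv}(H)$ acts on certain spaces $\Ext^m_H(X,M)$, that for trivial $X$ the resulting knot invariants do not see the boundary of the surface, and that one recovers in this way the mapping class group representations of Lentner, Mierach, Schweigert and Sommerh\"auser. We give a shorter proof of these three theorems. It rests on one computation with braids and one injective resolution. The theorem on knots is obtained without its finite-dimensionality assumptions.
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $H$ be a quasitriangular Hopf algebra over a field $\Bbbk$. Write $\Sigma_{g,n}$ for the oriented surface of genus $g$ with $n$ punctures, and $\Sigma_{g,n}^\circ$ for the complement of an open disk in it. Combinatorial quantization \cite{AGS,BuR} attaches to $\Sigma_{g,n}^\circ$ an $H$-module-algebra $\cL_{g,n}(H)$. Its invariant subalgebra $\cL_{g,n}^{\inv}(H)$ is the {\em moduli algebra}, or {\em quantum character variety}.

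When $H$ is not semisimple, one would like such topological constructions to act on the higher Ext spaces of $H$. For mapping class groups this was achieved by Lentner, Mierach, Schweigert and Sommerh\"auser \cite{LMSS}, who extended Lyubashenko's representations \cite{Lyu} to all cohomological degrees. A version at the level of complexes is due to Schweigert and Woike \cite{SW}. Faitg \cite{Fai} then made the moduli algebra itself act on Ext spaces, and deduced the representations of \cite{LMSS} for $H$-mod from this action. More recently, Moulai \cite{Mou} has extended the degree zero mapping class group representations of \cite{Fai} to punctured surfaces, and derived versions of skein modules and TQFTs have been developed in \cite{Bai} and \cite{Neg}.

Our purpose is to simplify the proof of the three theorems of \cite{Fai}.

\subsection{Summary of results}

Let $H^\circ$ be the restricted dual of $H$ with the coadjoint action. Given $H$-modules $X,X_1,\ldots,X_n$, put
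\[ M = (H^\circ)^{\otimes g} \otimes X_1 \otimes \ldots \otimes X_n, \qquad V^m_X = \Ext^m_H(X,M) \quad (m \geq 0). \]

\begin{thIntro}[Thm.\,\ref{thmRep}]\label{thm1}
$M$ is an $H$-equivariant $\cL_{g,n}(H)$-module, and $\cL_{g,n}^{\inv}(H)$ acts on $V^m_X$ by acting on the values of cocycles.
\end{thIntro}

If $H$ is ribbon, an invariant form $\varphi \in H^\circ$ assigns a {\em Wilson loop} $\WW^\varphi(K) \in \cL_{g,n}^{\inv}(H)$ to each oriented framed knot $K \subset \Sigma_{g,n}^\circ \times [0,1]$.

\begin{thIntro}[Thm.\,\ref{thmClose}]\label{thm2}
Let $H$ be ribbon. The action of $\WW^\varphi(K)$ on $V^m_\Bbbk$ depends only on the isotopy class of $K$ in $\Sigma_{g,n} \times [0,1]$.
\end{thIntro}

\noindent For $m>0$, \cite{Fai} assumes here that $H$ and the $X_j$ are finite-dimensional. We do not.

If $H$ is also finite-dimensional and factorizable and $n=0$, each mapping class acts on $\cL_{g,0}(H)$ as conjugation by an invariant element. Theorem \ref{thm1} then gives a projective representation $\mathcal{R}^m_X$ of $\MCG(\Sigma_{g,0}^\circ)$ on $V^m_X$.

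\begin{thIntro}[Thms.\,\ref{thmDescent} and \ref{thmEquiv}]\label{thm3}
Under these assumptions $\mathcal{R}^m_\Bbbk$ descends to $\MCG(\Sigma_{g,0})$. For all $X$ and $m$, $\mathcal{R}^m_X$ is equivalent to the representation of \cite{LMSS} for the category $H$-{\em mod}.
\end{thIntro}

For Theorem \ref{thm1} we use the same module as \cite{Fai}, which goes back to \cite{Ale,AS}. We only observe that its genus one factor is a quotient by an $H$-stable left ideal, so that there is no equivariance to check. The substantial simplifications concern Theorems \ref{thm2} and \ref{thm3}, and there are two.

\smallskip

(1) A natural operator which vanishes on invariants vanishes on $\Ext^m_H(\Bbbk,-)$ (Lemma \ref{lemVanish}). This is the classical argument by which inner automorphisms act trivially on group cohomology. Applied to all equivariant modules at once, it replaces the dualization and the chain homotopy used in \cite{Fai}, following \cite{LMSS}. Dualization was what required finite dimension.

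\smallskip

(2) View each factor $H^\circ$ of $M$ as a pair of {\em legs} $Z^\vee \otimes Z$. Then a loop around consecutive legs acts by the double braiding (Proposition \ref{propLegs}). The proof is a telescoping product of braids. This one statement gives the action of the boundary loop, which takes an appendix in \cite{Fai}. It also gives the Dehn twists and, in a few lines, the comparison with Lyubashenko's operators. We thus need no quantum moment map, no identity for integrals, no presentation of the mapping class group, and neither the explicit formulas nor the equivalence theorem of \cite{FaiMCG}.

\smallskip

The picture behind (2) is the action of a surface on a handlebody, as in \cite[\S 6]{FaiHol} and in Lyubashenko's twists of internal variables \cite{Lyu}. Its genus one case has a counterpart in the Heisenberg double \cite{Ale,FaiMCG}. Writing Dehn twists as Wilson loops is an idea of \cite{AS,FaiMCG}, and the Birman sequence is used to close the surface in \cite{LMSS,Mou}.

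Besides textbook facts, we quote the earlier results which define the objects in the statements: the basic properties of holonomy (\S\ref{secHol}), the fact that $\cL_{g,0}(H)$ is a matrix algebra (\S\ref{secMCG}), and the definition of Lyubashenko's representation (\S\ref{secLyu}). The first of these are rederived in \cite{Fai} from stated skein algebras; we do not count omitting that as a simplification.

\section{Equivariant modules and their cohomology}

Let $H$ be a Hopf algebra over $\Bbbk$ with invertible antipode $S$. We work in the monoidal category of right $H$-modules of any dimension. The action is written $w \sq h$, and $N^{\inv}$ is the space of invariants of $N$. Left and right modules are identified by $x \sq h = S(h)x$.

An {\em $H$-module-algebra} is an algebra $A$ in this category, and an {\em equivariant $A$-module} is a left $A$-module $N$ in this category. Thus
\[ (aw) \sq h = (a \sq h_{(1)})(w \sq h_{(2)}) \qquad (a \in A,\ w \in N,\ h \in H). \]

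\begin{lemma}\label{lemAct}
If $N$ is an equivariant $A$-module, then $A^{\inv}$ acts on $\Ext^m_H(X,N)$ by $a[f] = [af]$.
\end{lemma}
\begin{proof}
$A^{\inv}$ acts on $N$ by $H$-linear maps, and $\Ext^m_H(X,-)$ is a linear functor.
\end{proof}

\begin{lemma}\label{lemVanish}
Let $T_N : N \to N$ be $H$-linear maps, natural in the equivariant $A$-module $N$. If every $T_N$ vanishes on $N^{\inv}$, then every $T_N$ induces zero on $\Ext^m_H(\Bbbk,N)$ for all $m$.
\end{lemma}
\begin{proof}
Equivariant modules are the modules over a smash product algebra, so $N$ has an injective resolution $N \to I^\bullet$ among them. The forgetful functor to $H$-modules has the exact left adjoint $A \otimes -$, hence preserves injectives. Therefore $\Ext^\bullet_H(\Bbbk,N)$ is the cohomology of $(I^\bullet)^{\inv}$. By naturality $T_{I^\bullet}$ is an $H$-linear chain map lifting $T_N$, and by hypothesis it is zero on $(I^\bullet)^{\inv}$.
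\end{proof}

\section{Reminder on braidings}

From now on $H$ is quasitriangular, with $(\Delta \otimes \id)(R) = R_{13}R_{23}$ and $(\id \otimes \Delta)(R) = R_{13}R_{12}$. We write $R = R_{[1]} \otimes R_{[2]}$, distinguish copies of $R$ by superscripts, and denote the flip of $R$ by $R'$. Right modules are braided by $c(x \otimes y) = (y \sq R_{[1]}) \otimes (x \sq R_{[2]})$. If $Y,Z$ are left modules and $N$ is any module, the identities $(S \otimes S)(R) = R$ and $(\id \otimes S^{-1})(R) = R^{-1}$ give
\begin{equation}\label{braidings}
\begin{gathered}
c_{Y,N}(y \otimes w) = w \sq R_{[1]} \otimes S(R_{[2]})y, \qquad c_{Y,N}^{-1}(w \otimes y) = R_{[2]}y \otimes w \sq R_{[1]},\\
c_{Y,Z}(y \otimes z) = R_{[1]}z \otimes R_{[2]}y.
\end{gathered}
\end{equation}
In a longer tensor product, $\sigma_k$ denotes the braiding of the factors in positions $k$ and $k+1$.

Let $N_i$ be an equivariant $A_i$-module for $i=1,2$. The formula
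\begin{equation}\label{brprod}
(a_1 \otimes a_2)(w_1 \otimes w_2) = a_1(w_1 \sq R_{[1]}) \otimes (a_2 \sq R_{[2]})w_2
\end{equation}
defines, when $N_i = A_i$, the {\em braided tensor product} $A_1 \,\widetilde{\otimes}\, A_2$. In general it makes $N_1 \otimes N_2$ an equivariant module over this algebra \cite[\S 9.2]{Maj}.

\section{Derived representations of moduli algebras}

\subsection{The algebras}

We follow the conventions of \cite[\S 3.1, \S 4.1]{BFR} and \cite{Fai}. The space $H^\circ$ is spanned by the matrix coefficients $\phi^\xi_y : h \mapsto \xi(hy)$ of finite-dimensional left modules. Put $(h \triangleright \varphi \triangleleft k)(x) = \varphi(kxh)$. The $H$-module-algebra $\cL = \cL_{0,1}(H)$ is $H^\circ$ with
\begin{equation}\label{prodL}
\varphi \sq h = S(h_{(2)}) \triangleright \varphi \triangleleft h_{(1)}, \qquad
(\varphi\psi)(x) = \varphi\bigl(x_{(1)}R^2_{[2]}S(R^1_{[2]})\bigr)\, \psi\bigl(R^1_{[1]}x_{(2)}R^2_{[1]}\bigr).
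\end{equation}
The coproduct $\cL \to \cL \otimes \cL$, defined by $\varphi_{(1)}(x)\varphi_{(2)}(y) = \varphi(xy)$, is $H$-linear.

The algebra $\cL_{1,0}(H)$ is $\cL \otimes \cL$ as an $H$-module. The two inclusions $\ii_b, \ii_a$ of $\cL$ are algebra morphisms, $\ii_b(\psi)\ii_a(\varphi) = \psi \otimes \varphi$, and
\begin{equation}\label{exchange}
\ii_a(\varphi)\ii_b(\psi) = \ii_b\bigl(R^4_{[2]}R^3_{[1]} \triangleright \psi \triangleleft R^1_{[1]}R^2_{[1]}\bigr)\, \ii_a\bigl(R^3_{[2]}S(R^1_{[2]}) \triangleright \varphi \triangleleft R^2_{[2]}R^4_{[1]}\bigr).
\end{equation}
Finally $\cL_{g,n}(H) = \cL_{1,0}(H)^{\widetilde{\otimes} g} \,\widetilde{\otimes}\, \cL^{\widetilde{\otimes} n}$. It is generated by $2g+n$ copies of $\cL$, whose inclusions are written $\ii_s$ with $s = b_1,a_1,\ldots,b_g,a_g,m_{g+1},\ldots,m_{g+n}$.

The Drinfeld map $\Phi : \cL \to H$, $\varphi \mapsto (\varphi \otimes \id)(RR')$, is a morphism of $H$-module-algebras for the adjoint action $S(h_{(1)})xh_{(2)}$ on $H$. Hence every $H$-module $N$ is an equivariant $\cL$-module, naturally in $N$, through
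\begin{equation}\label{defq}
q_N(\varphi)w = w \sq S^{-1}\bigl(\Phi(\varphi)\bigr).
\end{equation}
If $w$ is invariant, then $q_N(\varphi)w = \varphi(1)w$.

\subsection{The representations}

\begin{theorem}\label{thmRep}
$M = \cL^{\otimes g} \otimes X_1 \otimes \ldots \otimes X_n$ is an equivariant $\cL_{g,n}(H)$-module, and $\cL_{g,n}^{\inv}(H)$ acts on $V^m_X$ by $a[f] = [af]$.
\end{theorem}
\begin{proof}
The kernel $J$ of $q_\Bbbk : \varphi \mapsto \varphi(1)$ is an $H$-stable ideal of $\cL$. So $\cL \otimes J = \cL_{1,0}(H)\,\ii_a(J)$ is an $H$-stable left ideal of $\cL_{1,0}(H)$, and the quotient by it, which is $\cL$, is an equivariant module. Each $X_j$ is an equivariant $\cL$-module by \eqref{defq}. Now apply \eqref{brprod} and Lemma \ref{lemAct}.
\end{proof}

By \eqref{exchange}, the action of $\cL_{1,0}(H)$ on $\cL$ is
\begin{equation}\label{actL10}
\ii_b(\varphi)\psi = \varphi\psi, \qquad
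\ii_a(\varphi)\psi = \varphi\bigl(R^2_{[2]}R^4_{[1]}R^3_{[2]}S(R^1_{[2]})\bigr)\; R^4_{[2]}R^3_{[1]} \triangleright \psi \triangleleft R^1_{[1]}R^2_{[1]}.
\end{equation}
Thus $M$ is exactly the module of \cite[\S 4.2]{Fai}.

\section{Topological applications}

\noindent\textbf{Assumption:} $H$ has a ribbon element $v$. It is central, $S(v)=v$, $\varepsilon(v)=1$, and the twist $\theta_N(w) = w \sq v^{-1}$ satisfies
\begin{equation}\label{twist}
\theta_{N \otimes N'} = c_{N',N}\,c_{N,N'}\,(\theta_N \otimes \theta_{N'}).
\end{equation}

\subsection{Knot maps and boundary closure}

\subsubsection{Matrices and legs}

Let $Y$ be a finite-dimensional left module with basis $(y_i)$. Its dual $Y^\vee$ is a right module by $(\xi \sq h)(y) = \xi(hy)$. The maps $\coev : 1 \mapsto \sum y_i \otimes y^i \in Y \otimes Y^\vee$ and $Y^\vee \otimes Y \to \cL$, $\xi \otimes y \mapsto \phi^\xi_y$, are $H$-linear.

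Consider an $H$-linear map $\cL \otimes N \to N$, written $\varphi \otimes w \mapsto \ii(\varphi)w$. Its {\em matrix} is the $H$-linear endomorphism
\[ y \otimes w \longmapsto \textstyle\sum_i y_i \otimes \ii(\phi^{y^i}_y)w \]
of $Y \otimes N$. It commutes with $\theta_Y$, and the matrices for all $Y$ determine $\ii$. If $\ii(\varphi) = \sum \varphi(h_j)T_j$, the matrix is $\sum h_j \otimes T_j$.

We describe operators on $\cL$ by lifting them along the maps $Z^\vee \otimes Z \to \cL$, whose images span $\cL$. We call $Z^\vee$ and $Z$ the left and right {\em legs}. Twisting either leg induces the same operator $\Theta = v^{-1} \triangleright -$ on $\cL$. The legs of a product of coefficients of $Y$ and $Z$ are, as right modules, $Y^\vee \otimes Z^\vee$ and $Z \otimes Y$.

\begin{lemma}\label{lemMatrices}
1. The matrix of $q_N$ is the double braiding $c_{N,Y}\,c_{Y,N}$.

\noindent 2. If $\ii$ has matrix $\bX$ on $N$, then the map $w' \otimes w \mapsto w' \sq R_{[1]} \otimes \ii(\varphi \sq R_{[2]})w$ on $N' \otimes N$ has matrix $\sigma_1^{-1}(\id_{N'} \otimes \bX)\sigma_1$.

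\noindent 3. On $Y \otimes Z^\vee \otimes Z$, the matrices of $\ii_a$ and $\ii_b$ acting on $\cL$ are
\[ \bA = \sigma_1^{-1}\sigma_2^2\sigma_1, \qquad \bB = \coev \otimes \sigma_2\sigma_1, \]
where $\bB$ takes values in $Y \otimes (Y^\vee \otimes Z^\vee) \otimes (Z \otimes Y)$.
\end{lemma}
\begin{proof}
Everything is read off from \eqref{braidings}. In item 1, both sides are $RR'$ acting on left modules. For item 2, note that
\[ R_{[1]} \otimes \varphi \sq R_{[2]} = R^1_{[1]}R^2_{[1]} \otimes \bigl(S(R^1_{[2]}) \triangleright \varphi \triangleleft R^2_{[2]}\bigr). \]
In item 3, the four successive crossings of $\bA$ are $R^1,R^3,R^4,R^2$ in \eqref{actL10}, and the two successive crossings of $\bB$ are $R^1,R^2$ in \eqref{prodL}.
\end{proof}

\subsubsection{Holonomy}\label{secHol}

Draw $\Sigma_{g,n}^\circ$ as a rectangle with bands hanging from its lower side. The feet of the bands come in the order $b_i a_i b_i a_i$ for each handle, followed by $m_{g+j}m_{g+j}$ for each puncture. Crossing the band $s$ from left to right defines a generator $s$ of $\pi_1(\Sigma_{g,n}^\circ)$.

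A {\em based knot} $\kappa$ is an oriented framed arc in $\Sigma_{g,n}^\circ \times [0,1]$ with both ends over the upper side, the initial end being to the left of the final one and lower. Joining the ends by a cap gives a knot $\overline{\kappa}$. To form $\kappa\kappa'$, stack $\kappa$ below $\kappa'$, with its ends further left, and join the two middle ends by a cap. A simple loop starting to the left of its endpoint is a based knot, with the framing of the surface.

The {\em holonomy} of $\kappa$ \cite[Def.\,4.2]{FaiHol} is obtained by evaluating the bands through the maps $\ii_s$ and the rest of the diagram through the Reshetikhin--Turaev functor. It is a linear map $\ii_\kappa : \cL \to \cL_{g,n}(H)$, whose matrix we denote by $\hol(\kappa)$. We use the following properties, from \cite[\S 4]{FaiHol}; the integer in (H3) is defined in \cite[\S 5.3.2]{FaiThesis}.

\begin{enumerate}[label=(H\arabic*),itemsep=0em,topsep=.3em]
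\item $\ii_\kappa$ is $H$-linear, and $\ii_{\kappa\kappa'}(\varphi) = \ii_\kappa(\varphi_{(1)})\,\ii_{\kappa'}(\varphi_{(2)})$.
\item If $\varphi \in \cL^{\inv}$, then $\ii_\kappa(\varphi)$ depends only on the knot $\overline{\kappa}$. This is the Wilson loop $\WW^\varphi(\overline{\kappa})$.
\item The matrices $\hol(s)$ of the generators are invertible. If a simple loop $x$ as above is the word $s_1^{e_1} \cdots s_p^{e_p}$, then $\hol(x) = v^{\nu(x)}\hol(s_1)^{e_1} \cdots \hol(s_p)^{e_p}$. Here $v$ acts on $Y$, and $\nu(x)$ is the number of cups (passages through bands included) minus the number of caps that $x$ traverses from right to left.
\item $\MCG(\Sigma_{g,0}^\circ)$ acts on $\cL_{g,0}(H)$ by algebra automorphisms $\widetilde{f}$, with $\widetilde{f} \circ \ii_\kappa = \ii_{f(\kappa)}$.
\end{enumerate}

\noindent The paper \cite{FaiHol} works over $\mathbb{C}$ and assumes that $H^\circ$ separates points, which is automatic in finite dimension. These properties do not depend on either convention; see \cite[\S 6]{BFR} for general fields, and \cite[\S 5]{Fai} for the same definitions with arbitrary ribbon $H$.

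\subsubsection{Loops around consecutive legs}

Let $r = 2g+n$. We lift operators on $M$ to $U_1 \otimes \ldots \otimes U_r$, where
\[ (U_1,\ldots,U_r) = (Z_1^\vee, Z_1, \ldots, Z_g^\vee, Z_g, X_1, \ldots, X_n), \]
and call all the $U_k$ legs. To them correspond the loops
\[ \ell_{2i-1} = b_ia_i^{-1}b_i^{-1}, \qquad \ell_{2i} = a_i, \qquad \ell_{2g+j} = m_{g+j}. \]
These are simple, disjoint, and have their ends arranged from left to right. The boundary loop is $\partial = \ell_1 \cdots \ell_r$. The loop $\ell_{2i-1}$ crosses two bands from right to left and all its caps from left to right, so $\nu(\ell_{2i-1}) = 2$. The caps joining consecutive loops also run from left to right. Hence (H3) gives
\begin{equation}\label{holLoops}
\hol(\ell_{2i-1}) = v^2\,\hol(b_i)\,\hol(a_i)^{-1}\hol(b_i)^{-1}, \qquad \hol(\ell_k \cdots \ell_l) = \hol(\ell_k) \cdots \hol(\ell_l).
\end{equation}

\begin{proposition}\label{propLegs}
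1. For all $\varphi \in \cL$, the element $\ii_\partial(\varphi)$ acts on $M$ as $q_M(\varphi)$.

\noindent 2. For $\varphi \in \cL^{\inv}$ and $k \leq l$, the element $\ii_{\ell_k \cdots \ell_l}(\varphi)$ acts as $q_{U_k \otimes \ldots \otimes U_l}(\varphi)$ on the legs $k,\ldots,l$ and as the identity on the others.
\end{proposition}
\begin{proof}
We start with one handle. Let $\bE$ be the operator on $Y \otimes \cL$ given by the double braiding $\sigma_1^2$ of $Y$ with the left leg. We claim that
\begin{equation}\label{twoIds}
\Theta\bB = \theta_Y\,\bB\bA\,\Theta \qquad \text{and} \qquad \bE\,\theta_Y\Theta\bB = \bB\,\Theta.
\end{equation}
By Lemma \ref{lemMatrices}, $\bB\bA = \coev \otimes \sigma_2^2\,\sigma_2\sigma_1$. This is $\bB$ followed by the double braiding inside the new right leg $Z \otimes Y$. So the first identity is \eqref{twist} for that leg. By \eqref{twist} again, $\bE\,\theta_Y\Theta$ is the twist of the tensor product of $Y$ with the left leg. After $\bB$ this product is $Y \otimes Y^\vee \otimes Z^\vee$, with the first two factors in the image of $\coev$. By naturality its twist reduces to that of $Z^\vee$, which is the second identity.

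Substituting the first identity into the second gives $\bE\bB\bA = \theta_Y^{-2}\bB$, that is,
\[ v^2\,\bB\bA^{-1}\bB^{-1} = \bE = \sigma_1^2. \]

Now work on $Y \otimes U_1 \otimes \ldots \otimes U_r$. Let $\beta_k = \sigma_k \cdots \sigma_1$ be the braiding of $Y$ past the first $k$ legs, with $\beta_0 = \id$. By the last formula, Lemma \ref{lemMatrices} and \eqref{brprod}, all three kinds of loops act in the same way:
\[ \hol(\ell_k) = \beta_{k-1}^{-1}\,\sigma_k^2\,\beta_{k-1} = \beta_{k-1}^{-1}\,\sigma_k\,\beta_k. \]
The product in \eqref{holLoops} therefore telescopes:
\[ \hol(\ell_k \cdots \ell_l) = \beta_{k-1}^{-1}\,\sigma_k \cdots \sigma_l\,\beta_l = \beta_{k-1}^{-1}\,(\sigma_k \cdots \sigma_l\,\sigma_l \cdots \sigma_k)\,\beta_{k-1}. \]
The bracket is the double braiding of $Y$ with $U = U_k \otimes \ldots \otimes U_l$. By items 1 and 2 of Lemma \ref{lemMatrices}, $\ii_{\ell_k \cdots \ell_l}(\varphi)$ acts by
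\[ w' \otimes w \otimes w'' \longmapsto w' \sq R_{[1]} \otimes q_U(\varphi \sq R_{[2]})w \otimes w'' \qquad (w \in U). \]
The $R$-matrix disappears if $k=1$ or if $\varphi$ is invariant.
\end{proof}

\subsubsection{Closing the boundary}

\begin{lemma}\label{lemSlide}
Two knots in $\Sigma_{g,n}^\circ \times [0,1]$ which are isotopic in $\Sigma_{g,n} \times [0,1]$ are related by finitely many isotopies in $\Sigma_{g,n}^\circ \times [0,1]$ and replacements $\overline{\kappa} \leftrightarrow \overline{\kappa\partial}$.
\end{lemma}
\begin{proof}
Let $C$ be the vertical line over the center of the removed disk. A generic isotopy meets $C$ finitely many times. Each time, an arc of the knot is pushed across a disk which meets $C$ once and is otherwise disjoint from the knot. Reversing time reverses the sign of the intersection with $C$, so we may prescribe this sign. Any two such disks with the same sign, together with their arcs, are related by an ambient isotopy preserving $C$, as one sees by shrinking them towards $C$. Letting this isotopy drag the knot along, we may use one fixed disk.

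Now $\overline{\kappa\partial}$ is the band sum of $\overline{\kappa}$ with a boundary-parallel curve lying above it. That curve bounds a horizontal disk meeting $C$ once, and is framed by this disk. So passing from $\overline{\kappa}$ to $\overline{\kappa\partial}$ is a move of the above kind, framing included, across the union of the band and the horizontal disk. Take this union as the fixed disk. Any knot attached to it can be pushed below it, and then has the form $\overline{\kappa}$.
\end{proof}

\begin{theorem}\label{thmClose}
Let $\varphi \in \cL^{\inv}$. If $K$ and $K'$ are isotopic in $\Sigma_{g,n} \times [0,1]$, then $\WW^\varphi(K)$ and $\WW^\varphi(K')$ act equally on $V^m_\Bbbk$ for all $m$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemSlide} we may assume $K = \overline{\kappa}$ and $K' = \overline{\kappa\partial}$. For any equivariant $\cL_{g,n}(H)$-module $N$, define
\[ T_N(w) = \ii_\kappa(\varphi_{(1)})\,q_N(\varphi_{(2)})\,w - \ii_\kappa(\varphi)\,w. \]
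This is natural in $N$. It is $H$-linear because $\varphi$ is invariant and the coproduct of $\cL$, the map $\ii_\kappa$ and the two actions are $H$-linear. It vanishes on $N^{\inv}$, where $q_N(\varphi_{(2)}) = \varphi_{(2)}(1)$. By Lemma \ref{lemVanish}, $T_M$ induces zero on $V^m_\Bbbk$. But by (H1) and Proposition \ref{propLegs}(1), $T_M$ is the action of $\WW^\varphi(K') - \WW^\varphi(K)$.
\end{proof}

\subsection{Mapping class groups}\label{secMCG}

\noindent\textbf{Assumption:} $n=0$, $g \geq 1$, and the ribbon Hopf algebra $H$ is finite-dimensional and factorizable, {\it i.e.} $\Phi$ is bijective.

\subsubsection{Construction and descent to the closed surface}

Under this assumption $\cL_{g,0}(H)$ is a matrix algebra (the Alekseev isomorphism, \cite{Ale} and \cite[Prop.\,3.5]{FaiMCG}). Its dimension is $(\dim M)^2$, so its action identifies it with $\End_\Bbbk(M)$. By the Skolem--Noether theorem, each automorphism $\widetilde{f}$ in (H4) is $x \mapsto \widehat{f}x\widehat{f}^{-1}$ for an element $\widehat{f}$, unique up to a scalar.

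Since $f(\partial) = \partial$, the element $\widehat{f}$ commutes with all the $\ii_\partial(\varphi)$. By Proposition \ref{propLegs}(1) and surjectivity of $\Phi$, these are exactly the operators $w \mapsto w \sq h$. So $\widehat{f}$ is $H$-linear on $M$, which means that it is invariant in $\End_\Bbbk(M) = \cL_{g,0}(H)$. Its action on $V^m_X$ is the operator $\mathcal{R}^m_X(f)$, and $\mathcal{R}^m_X$ is a projective representation of $\MCG(\Sigma_{g,0}^\circ)$.

Let $\omega = \Phi^{-1}(v^{-1})$. It is invariant because $v$ is central, and $q_N(\omega) = \theta_N$. We write $\tau_\gamma$ for the Dehn twist about $\gamma$, with the convention $\tau_{a_1}(b_1) = b_1a_1$.

\begin{proposition}\label{propDehn}
Up to scalars, $\widehat{\tau_\gamma} = \WW^\omega(\gamma)$ for every oriented non-separating simple closed curve $\gamma$, and $\widehat{\tau_\partial} = \theta_M^{\pm 1}$.
\end{proposition}
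\begin{proof}
By Proposition \ref{propLegs}(2), $\WW^\omega(a_1)$ is the operator $\Theta$ on the first factor of $M$. We have $\nu(b_1a_1) = -1$, so (H3) and the first identity in \eqref{twoIds} give
\[ \hol(b_1a_1) = \theta_Y\,\hol(b_1)\,\hol(a_1) = \Theta\,\hol(b_1)\,\Theta^{-1}. \]
The other generators are fixed by $\tau_{a_1}$. Their matrices involve the first factor only through braidings with its legs, so they commute with $\Theta$. This proves the formula for $a_1$. Any oriented non-separating $\gamma$ is $f(a_1)$ for some $f$ \cite[\S 1.3]{FM}. Then $\tau_\gamma = f\tau_{a_1}f^{-1}$, and $\widehat{\tau_\gamma} = \widetilde{f}\bigl(\WW^\omega(a_1)\bigr) = \WW^\omega(\gamma)$ by (H4).

One of $\tau_\partial^{\pm 1}$ sends every generator $s$ to $\partial^{-1}s\partial$. This adds to $s$ two parallel spirals traversed in opposite directions. Each has as many cups as caps, so their contributions to $\nu$ cancel, and $\hol(\partial^{-1}s\partial) = \bC^{-1}\hol(s)\bC$ with $\bC = \hol(\partial)$. By Proposition \ref{propLegs}(1) and \eqref{twist}, $\bC = \theta_{Y \otimes M}\,\theta_Y^{-1}\theta_M^{-1}$. The matrix $\hol(s)$ is $H$-linear, so it commutes with $\theta_{Y \otimes M}$, and it also commutes with $\theta_Y$. Hence $\bC^{-1}\hol(s)\bC = \theta_M\hol(s)\theta_M^{-1}$.
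\end{proof}

\begin{theorem}\label{thmDescent}
For all $m$, $\mathcal{R}^m_\Bbbk$ factors through $\MCG(\Sigma_{g,0})$.
\end{theorem}
\begin{proof}
We use the capping and Birman exact sequences \cite[Prop.\,3.19, Thm.\,4.6, Fact 4.7]{FM}. They show that the kernel of the surjection $\MCG(\Sigma_{g,0}^\circ) \to \MCG(\Sigma_{g,0})$ is generated by $\tau_\partial$ and by the pushes of the disk along the standard generators of $\pi_1(\Sigma_{g,0})$. (For $g=1$ it is generated by $\tau_\partial$ alone \cite[\S 2.2.4]{FM}.) Such a push is $\tau_\gamma\tau_{\gamma'}^{-1}$, where $\gamma,\gamma'$ are non-separating and isotopic in $\Sigma_{g,0}$. It acts projectively trivially by Proposition \ref{propDehn} and Theorem \ref{thmClose}. So does $\tau_\partial$, by Proposition \ref{propDehn} and Lemma \ref{lemVanish} applied to $T_N = \theta_N - \id$.
\end{proof}

\subsubsection{Comparison with the representations of Lyubashenko and of \cite{LMSS}}\label{secLyu}

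The coend of $H$-mod is $L = H^*$ with the left action $(h\psi)(x) = \psi\bigl(S(h_{(1)})xh_{(2)}\bigr)$. Let $\rho \in H^*$ be a non-zero right integral and write $R'R = Q_1 \otimes Q_2$. Lyubashenko's automorphisms of $L$ and $L \otimes L$ are
\[ \mathfrak{T}(\psi) = v^{-1} \triangleright \psi, \qquad
\mathfrak{N}(\psi \otimes \chi) = \bigl(v^{-1}_{(1)} \triangleright \psi\bigr) \otimes \bigl(\chi \triangleleft S(v^{-1}_{(2)})\bigr), \qquad
\mathfrak{S}(\psi) = \psi(Q_1)\, \rho \triangleleft S(Q_2); \]
see \cite[\S 2.4]{LMSS}, where the ribbon element is our $v^{-1}$.

The group $\MCG(\Sigma_{g,0}^\circ)$ is generated by the twists about the Lickorish curves $a_i$, $b_i$ and $\gamma_j = \ell_{2j}\ell_{2j+1}$, with $1 \leq i \leq g$ and $1 \leq j < g$ \cite[\S 4.4]{FM}. Number the factors of $L^{\otimes g}$ from right to left. Lyubashenko's projective representation on $L^{\otimes g}$ (\cite[\S 4.4]{Lyu}, recalled in \cite[\S 6.1]{FaiMCG}) sends $\tau_{a_i}$ to $\mathfrak{T}$ and $\tau_{b_i}$ to $\mathfrak{S}^{-1}\mathfrak{T}\mathfrak{S}$ on the $i$-th factor, and $\tau_{\gamma_j}$ to $\mathfrak{N}$ on the factors $j+1$ and $j$. The representation of \cite{LMSS} is the one it induces on $\Ext^m_H(X,L^{\otimes g})$.

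\begin{theorem}\label{thmEquiv}
The map
\[ I : L^{\otimes g} \to M, \qquad \psi_g \otimes \ldots \otimes \psi_1 \mapsto (\psi_1 \circ S) \otimes \ldots \otimes (\psi_g \circ S) \]
is an $H$-linear isomorphism which intertwines Lyubashenko's representation with $f \mapsto \widehat{f}$. Hence $\Ext^m_H(X,I)$ is an equivalence between the representation of \cite{LMSS} and $\mathcal{R}^m_X$, for all $X$ and $m$.
\end{theorem}
\begin{proof}
We have $\bigl(S(h)\psi\bigr) \circ S = (\psi \circ S) \sq h$, and $S$ reverses the coproduct. So $I$ is $H$-linear.

By Propositions \ref{propDehn} and \ref{propLegs}(2), $\widehat{\tau_{a_i}}$ is the twist of the leg $U_{2i}$, and $\widehat{\tau_{\gamma_j}}$ is the twist of $U_{2j} \otimes U_{2j+1}$. On the factors concerned, these are $\Theta$ and
\[ \psi \otimes \chi \longmapsto \bigl(S(v^{-1}_{(1)}) \triangleright \psi\bigr) \otimes \bigl(\chi \triangleleft v^{-1}_{(2)}\bigr). \]
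They equal $I\mathfrak{T}I^{-1}$ and $I\mathfrak{N}I^{-1}$, because $S(v) = v$ and hence $\Delta(v^{-1}) = S(v^{-1}_{(2)}) \otimes S(v^{-1}_{(1)})$.

Since $\omega$ is invariant, \eqref{brprod} and \eqref{actL10} show that $\widehat{\tau_{b_i}} = \ii_{b_i}(\omega)$ multiplies the $i$-th factor by $\omega$. On that factor, $(S \otimes S)(RR') = R'R$ gives $\mathfrak{S}I^{-1}(\psi) = \rho \triangleleft S^2\bigl(\Phi(\psi)\bigr)$. As $\Phi$ is multiplicative and $\Phi(\omega) = v^{-1}$ is central,
\[ \mathfrak{S}I^{-1}(\omega\psi) = \rho \triangleleft v^{-1}S^2\bigl(\Phi(\psi)\bigr) = \mathfrak{T}\mathfrak{S}I^{-1}(\psi). \]
So $\widehat{\tau_{b_i}} = I\mathfrak{S}^{-1}\mathfrak{T}\mathfrak{S}I^{-1}$, and the two projective representations agree on generators.
\end{proof}

\end{document}
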